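\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf k}
\newcommand{\be}{\mathbf 1}
\newcommand{\C}{\mathcal C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\s}{\mathfrak s}
\newcommand{\z}{\mathfrak z}
\newcommand{\E}{\mathbb E}
\newcommand{\Ver}{\mathrm{Ver}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\FP}{\mathrm{FPdim}}
\newcommand{\sd}{\mathrm{sd}}

\begin{document}

\title[Sharp growth bounds for tensor powers]{Sharp growth bounds for tensor powers in symmetric tensor categories}
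\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a non-negligible object of a symmetric tensor category of moderate growth in characteristic $p>0$, for instance a modular representation of a group. Let $d_n(V)$ be the number of non-negligible indecomposable summands of $V^{\otimes n}$, and let $\delta(V)=\lim d_n(V)^{1/n}$. We prove that
$$
d_n(V)\ge e^{-(\kappa p+C)\delta(V)}\,\delta(V)^n,\qquad \kappa=\frac{7\zeta(3)}{16\pi},
$$
with an absolute constant $C$, and that $\kappa$ cannot be lowered. This proves a conjecture of Coulembier, Etingof and Ostrik, whose bound was quadratic in $\delta(V)$ for $p\ge5$. We also prove their two conjectures on the size of linearly reductive group schemes in the Verlinde category $\Ver_p$. In particular, for each $p$ there are only finitely many simple ones.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

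\subsection{Non-negligible summands of tensor powers}
Fix an algebraically closed field $\kk$ of characteristic $p>0$ and a symmetric tensor category $\C$ of moderate growth over $\kk$. For $V\in\C$, let $d_n(V)$ count, with multiplicity, the indecomposable summands of $V^{\otimes n}$ of nonzero categorical dimension. We always assume that $V$ is {\it non-negligible}, that is, $d_1(V)>0$. Following \cite{CEO1,CEO2}, put
$$
\delta(V)=\lim_{n\to\infty}d_n(V)^{1/n},\qquad c_n(V)=\frac{d_n(V)}{\delta(V)^n},
$$
$$
\lambda(V)=-\log\liminf_{n\to\infty}c_n(V).
$$
The main result of Coulembier, Etingof and Ostrik in \cite{CEO2} is that, for suitable constants $a_p$, one has $\lambda(V)\le a_p\delta(V)$ if $p=2,3$, and
$$
\lambda(V)\le a_p\delta(V)+\tfrac{\pi\log2}{2}(p-2)\delta(V)^2\qquad\text{if }p\ge5.
$$
Their Conjecture 1.2 predicts that the quadratic term can be dropped, i.e., that
$$
A_p:=\sup_{\C,V}\frac{\lambda(V)}{\delta(V)}
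$$
is finite for every $p$. They also show that no sublinear bound is possible, and announce the case $p=5$ as a consequence of \cite{EKO}. To our knowledge the conjecture was open for every $p\ge7$.

\subsection{The main theorem}
We prove this conjecture and determine $A_p$ up to a bounded error. Let
$$
\kappa:=\frac{7\zeta(3)}{16\pi}=0.1673\ldots
$$

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following properties.

(i) For all $p$, $\C$, $V$ as above and all $n\ge1$ we have $c_n(V)\ge e^{-(\kappa p+C)\delta(V)}$. Hence
$$
\lambda(V)\le(\kappa p+C)\,\delta(V).
$$

(ii) If $p\ge5$ and $V$ is the vector representation of $SL(\frac{p-1}2)$ over $\kk$, then $\lambda(V)\ge(\kappa p-C)\,\delta(V)$.

Thus $A_p=\kappa p+O(1)$.
\end{theorem}

\subsection{Linearly reductive group schemes in $\Ver_p$}
Let $p\ge5$. The semisimplification of $\C$ is the representation category of a linearly reductive group scheme in the Verlinde category $\Ver_p$. In \cite{CEO2} the linear bound is reduced to either of two statements about such group schemes, Conjectures 1.3 and 1.4 there. We prove both.

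Recall that a finite group scheme $G$ has {\it height $1$} if $\Lie\,G$ generates the algebra $O(G)^*$. A linearly reductive $G\neq(\mathbb Z/p)^\vee$ of height $1$ is {\it simple} if its adjoint representation is simple.

\begin{theorem}\label{linear}
Let $Y\in\Ver_p$, and let $G\subset GL(Y)$ be linearly reductive of height $1$. Then
$$
\FP(\Lie\,G)\le M_p\,\FP(Y),\qquad M_p:=\frac1{2\sin\frac{\pi}{2p}}.
$$
The constant $M_p$ is optimal for every $p\ge5$.
\end{theorem}

\begin{theorem}\label{finite}
Every simple linearly reductive group scheme $G$ in $\Ver_p$ satisfies $\FP(\Lie\,G)\le 3^{p^3}$, and there are finitely many such $G$ up to isomorphism. The identity component of any linearly reductive group scheme of finite type in $\Ver_p$ is a direct product of simple ones and a diagonalizable group scheme.
\end{theorem}

In \cite{CEO2} all these conjectures were deduced from a conjectural classification (Conjecture 4.1 there), in which the simple factors correspond to Verlinde categories of simple algebraic groups. Newton \cite{N} has since found a counterexample to that classification for $p=29$. Theorem \ref{finite} shows that, for each $p$, at most finitely many simple factors are missing from it. We do not determine them, nor the exact value of $A_p$, and the bound $3^{p^3}$ is presumably far from the truth.

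\subsection{Method and organization of the paper}
The essential outside input is the computation by Etingof and Hu \cite{EH} of the cohomology of linearly reductive Lie algebras in $\Ver_p^+$. In Section 2 we reduce to such Lie algebras. We then deduce from \cite{EH} that a simple one acts with zero stabilizers on the nontrivial simple subobjects of its representations, which gives Theorem \ref{linear}. In Section 3 we combine this with a positive semidefinite form on the Verlinde ring to prove Theorem \ref{main}. In Section 4 we prove Theorem \ref{finite} by estimating the moments of the character of the adjoint representation.

\section{Linearly reductive group schemes}

\subsection{Notation and known results}
From now on $p\ge5$. The simple objects of $\Ver_p$ are $L_1=\be,L_2,\dots,L_{p-1}$, and those of odd index span $\Ver_p^+$. We write $|X|$ for $\FP(X)$ and $\ell(X)$ for the length of $X$ in $\Ver_p$. Thus $\ell(X)\le|X|$, and $|L_m|=[m]:=\frac{q^m-q^{-m}}{q-q^{-1}}$ with $q=e^{\pi i/p}$. We have
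$$
\tfrac2\pi\min(m,p-m)\le[m]\le[\tfrac{p-1}2]=M_p,
$$
and $[m]\ge\tau:=\frac{1+\sqrt5}2$ for $2\le m\le p-2$. An object is {\it ordinary} if it is a multiple of $\be$, and {\it invariantless} if it does not contain $\be$. We use the following facts.

(a) For $m\ge2$, $|S^iL_m|$ is the balanced $q$-binomial coefficient $\binom{p-m}{i}_q$, and $S^iL_m=0$ for $i>p-m$ \cite{EOV}. So $SX$ has finite length if $X$ is invariantless.

(b) Let $X\in\Ver_p^+$ be invariantless. The homology of the Koszul complex $SX\otimes\wedge X$ is an ordinary exterior algebra, with one generator in $S^{p-m}X\otimes\wedge^mX$ for each summand $L_m$ of $X$. Also $(\wedge^nX)^*\cong\wedge^nX^*$ naturally. See \cite[Proposition 5.1]{E} and \cite[Lemma 2.2, Proposition 3.1]{EH}.

(c) Affine group schemes $G$ of finite type in $\Ver_p$, and their representations, are equivalent to Harish-Chandra pairs $(G_0,\g)$ and their representations \cite{V}. Here $G_0$ is an ordinary group scheme, and $\g=\Lie\,G$ has ordinary part $\g_0=\Lie\,G_0$. The PBW theorem holds for $\g$ \cite{E}. If $\h$ is invariantless, the pair $(1,\h)$ gives a finite group scheme $\exp(\h)$ with group algebra $U(\h)$.

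(d) The fundamental group of $\Ver_p$ has Lie algebra $\s\cong L_3$. It acts {\it canonically} on all objects, compatibly with morphisms and tensor products. This action is nonzero on $L_m$ exactly when $2\le m\le p-2$; see \cite[\S3]{N}.

A group scheme or Lie algebra is {\it linearly reductive} if all its representations in $\Ver_p$ are semisimple. For a group scheme with a homomorphism $\phi$ from the fundamental group, as in \cite{CEO2}, this is equivalent to semisimplicity of the category $\Rep(G,\phi)$ of representations on which $\phi$ induces the canonical action. We write $H^\bullet(\h,X)$ for Chevalley--Eilenberg cohomology.

\begin{theorem}[{\cite[Theorem 1.1 and \S2.4]{EH}}]\label{EH}
Let $\h$ be a linearly reductive Lie algebra in $\Ver_p^+$, and put $n_m=[\h:L_m]$. Then $\h$ is invariantless and its subalgebras are linearly reductive. The object $H^\bullet(\h):=H^\bullet(\h,\be)\cong(\wedge^\bullet\h^*)^\h$ is ordinary, with
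$$
\sum_j\dim H^j(\h)\,t^j=\prod_m(1+t^m)^{n_m}.
$$
Moreover $H^\bullet(\h,X)\cong H^\bullet(\h)\otimes X^\h$ for every $\h$-module $X$.
\end{theorem}

In particular, $H^1(\h,X)=H^2(\h,X)=0$ for all $X$.

\begin{lemma}\label{inner}
Let $\h\ne0$ be a linearly reductive Lie algebra in $\Ver_p^+$. Then $\h$ is a direct sum of simple ideals, $\Der\,\h=\h$, and there is a unique embedding $\s\subset\h$ inducing the canonical action on $\h$.
\end{lemma}

\begin{proof}
The adjoint module is semisimple, so $\h$ is the direct sum of its center and of simple ideals. A simple subobject $L$ of the center is an abelian quotient of $\h$. It acts on $\be\oplus L$ via $L\otimes\be\cong L$, and this module is not semisimple. So the center is zero. Since $H^1(\h,\h)=0$, we get $\Der\,\h=\h$. Finally, the canonical action is a nonzero homomorphism $\s\to\Der\,\h$.
\end{proof}

For such $\h$, let $\C(\h)$ be the category of $\h$-modules in $\Ver_p^+$ on which $\s\subset\h$ acts canonically. It is a symmetric fusion category containing the adjoint module. Tannakian reconstruction \cite[\S8]{D} gives an isomorphism of algebras
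\begin{equation}\label{PW}
U(\h)\cong\bigoplus_{X\in\Irr\,\C(\h)}X\otimes X^*.
\end{equation}
So if $\h=\h_1\oplus\dots\oplus\h_r$ with $\h_i$ simple, then the simple $\h$-modules in $\Ver_p$ are
\begin{equation}\label{simples}
Y=X_1\otimes\dots\otimes X_r\otimes L_a,\qquad X_i\in\Irr\,\C(\h_i),
\end{equation}
where $\h$ acts trivially on $L_a$. If $\s\subset\h$ acts canonically on $Y$, then $a\in\{1,p-1\}$ by (d), and so $|Y|^2\le|U(\h)|$ by \eqref{PW}.

\subsection{Reduction to Lie algebras in $\Ver_p^+$}
The next statement makes the description in \cite[\S3.5]{CEO2} more precise.

\begin{proposition}\label{structure}
Let $G$ be a linearly reductive group scheme of finite type in $\Ver_p$. Put $\g=\Lie\,G$ and $\h=[\g,\g]$.

(i) $\g_0$ is the center of $\g$, we have $\g=\g_0\oplus\h$, and $\h$ is a linearly reductive Lie algebra in $\Ver_p^+$.

(ii) $G=\exp(\h)\rtimes G_0$. The identity component $D$ of $G_0$ is diagonalizable and acts trivially on $\h$, and $G_0/D$ has order prime to $p$.
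\end{proposition}

\begin{proof}
(i) The Frobenius kernel of $G$ is linearly reductive \cite[\S\S3.5, 3.6]{CEO2}. Its representations are the {\it restricted} $\g$-modules, those killed by $x^p-x^{[p]}$ for all $x\in\g_0$. Since the adjoint module is restricted, $\g=\z\oplus\h$, where $\z$ is the center. If $L\ne\be$, the module $\be\oplus L$ from the proof of Lemma \ref{inner} is restricted. Hence $\z\subset\g_0$.

To see that $\z=\g_0$ we adapt an argument of Hochschild \cite{H}. The elements $x^p-x^{[p]}$ generate a central polynomial subalgebra $Z\subset U(\g)$, over which $U(\g)$ is free by PBW. Given a $p$-semilinear map $\nu:\g_0\to\kk$, define $Z\to\kk[\epsilon]/\epsilon^2$ by $x^p-x^{[p]}\mapsto\nu(x)\epsilon$. Then $U(\g)\otimes_Z\kk[\epsilon]/\epsilon^2$ is a flat deformation of the restricted enveloping algebra $\mathfrak u$.

The trivial module is a direct summand of $\mathfrak u$. Lifting the corresponding idempotent deforms it to a module $\kk[\epsilon]/\epsilon^2$, on which $\g$ acts by $\epsilon\chi$ for some $\chi:\g/\h\to\be$. Therefore $\nu(x)=-\chi(x^{[p]})$. As every $\nu$ arises in this way, $\dim\g_0\le\dim\z$.

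So $\z=\g_0$ and $\h$ is invariantless. Letting $\g_0$ act by zero makes any $\h$-module restricted, so $\h$ is linearly reductive.

It remains to prove that $\h\in\Ver_p^+$. Consider the character $\sd(L_m)=(-1)^{m-1}[m]$ of the Grothendieck ring of $\Ver_p$. A simple $\h$-module $X$ has multiplicity $[X:L_a]$ in the free module $U(\h)\otimes L_a$. Hence
$$
\sd(U(\h))\sum_a\sd(L_a)^2=\sum_X\sd(X)^2>0.
$$
For even $m$, on the other hand, $\sd(SL_m)=\sum_i(-1)^i\binom{p-m}{i}_q=0$, because $p-m$ is odd. By PBW, no such $L_m$ occurs in $\h$.

(ii) The decomposition of $G$ follows from (i) and (c). The quotient $G_0$ is linearly reductive, so Nagata's theorem \cite{Na} describes $D$ and $G_0/D$. The ordinary group scheme of automorphisms of $\h$ has Lie algebra $\Hom(\be,\Der\,\h)=0$. It is therefore \'etale, and $D$ acts trivially on $\h$.
\end{proof}

Thus the simple linearly reductive group schemes are the $\exp(\h)$, for $\h$ a simple linearly reductive Lie algebra in $\Ver_p^+$.

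\subsection{Stabilizers}

\begin{proposition}\label{free}
Let $\h$ be a simple linearly reductive Lie algebra in $\Ver_p^+$.

(i) $[\h:L_3]=1$, and $\h\cong\h^*$ as $\h$-modules.

(ii) Let $X\in\C(\h)$, and let $L\ne\be$ be a simple subobject of $X$ in $\Ver_p^+$. Then the action map $\h\to X\otimes L^*$ is injective.
\end{proposition}

\begin{proof}
(i) We follow Koszul's argument in the classical case \cite{K}. An invariant $3$-form $\omega$ on $\h$ is closed, so it defines an invariant $2$-cocycle $\wedge^2\h\to\h^*$. Since $H^2(\h,\h^*)=0$ and taking invariants is exact, this cocycle is the coboundary of an invariant map $\h\to\h^*$, which then determines $\omega$. By Lemma \ref{inner}, Theorem \ref{EH} and Schur's lemma,
$$
1\le[\h:L_3]=\dim H^3(\h)\le\dim\Hom_\h(\h,\h^*)\le1.
$$

(ii) The kernel is a subalgebra, so it is linearly reductive. If it is nonzero, it contains a copy of $L_3$ by Lemma \ref{inner}. By (i) this copy is $\s$. But $\s$ acts nontrivially on $L$ by (d).
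\end{proof}

Since $\h$ is invariantless, it acts trivially on ordinary objects. So every simple $X\ne\be$ in $\C(\h)$ has a subobject $L$ as in (ii), and $|X|\ge\tau$.

\begin{corollary}\label{cor}
Let $\h$ be as in Proposition \ref{free}.

(i) If $\be\ne X\in\Irr\,\C(\h)$, then $1+|\h|\le|X|\min(|X|,M_p)$.

(ii) A finite abelian group $B$ of automorphisms of $\h$, of order prime to $p$, has order at most $\ell(\h)$.
\end{corollary}

\begin{proof}
(i) The object $X\otimes L^*$ contains both $\be$ and the invariantless object $\h$.

(ii) Proposition \ref{free}(ii) for $X=\h$ shows that $[L',L]\ne0$ for all simple subobjects $L,L'\subset\h$. So the characters of $B$ occurring in $\h$ are closed under multiplication. They generate the character group, hence exhaust it.
\end{proof}

\subsection{Proof of Theorem \ref{linear}}
The Lie algebra $\g=\g_0\oplus\h$ embeds in the direct sum of its images on the simple summands of $Y$. So we may assume that $Y$ is simple. Then $\g_0$ acts by scalars and $Y$ has the form \eqref{simples}. Discard the $\h_i$ with $X_i=\be$, and order the rest so that the numbers $y_i=|X_i|$ are non-increasing. It suffices to show that
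$$
1+|\h_1|+\dots+|\h_r|\le M_p\,y_1\cdots y_r.
$$
This is clear for $r=0$, and is Corollary \ref{cor}(i) for $r=1$. For the induction step we need $|\h_r|\le M_p\,y\,(y_r-1)$, where $y=y_1\cdots y_{r-1}\ge y_r$.

If $y_r\ge2$, this follows from $|\h_r|\le M_py_r$. If $y_r<2$, then $\ell(X_r)=1$, so $\tau\le y_r\le M_p$. Hence $y_r+1\le y_r^2\le M_py$, and we use $|\h_r|\le y_r^2-1$.

For optimality, let $n$ be the odd one of the numbers $\frac{p\pm1}2$, and let $G$ be the Frobenius kernel of $GL(L_n)$. It is the product of $(\mathbb Z/p)^\vee$ and $\exp(\mathfrak{sl}(L_n))$, so it is linearly reductive \cite[Remark 4.2(6)]{CEO2}. Its Lie algebra has dimension $[n]^2=M_p|L_n|$. \qed

\section{Growth of tensor powers}

In this section $C_1,C_2,\dots$ denote positive absolute constants.

\subsection{The size of a symmetric algebra}
Let $\xi=q^2$. Define $g:\mathbb Z/p\to\mathbb R$ by $g(0)=\log p$ and $g(j)=-\log|1-\xi^j|$ for $j\ne0$. Then $\sum_jg(j)=0$ and $|g(j)|\le\log p$. Define an additive function $\sigma$ on $\Ver_p^+$, and numbers $\Phi(n)$ for $0\le n\le p$, by
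$$
\sigma(L_m)=\sum_{|j|<m/2}g(j),\qquad \Phi(n)=\sum_{a,b=1}^ng(a-b).
$$

\begin{lemma}\label{sigma}
(i) We have $0\le\sigma(X)\le2|X|\log p$. If $X$ is invariantless, then $\sigma(X)=\log|SX|$.

(ii) The form $(X,Y)\mapsto\sigma(X\otimes Y)$ on the real Grothendieck ring of $\Ver_p^+$ is positive semidefinite, and $\sigma(L_n\otimes L_n)=\Phi(n)$ for odd $n<p$.
\end{lemma}

\begin{proof}
(i) For odd $m\ge3$, fact (a) and the $q$-binomial theorem give
$$
|SL_m|=\prod_{i=0}^{p-m-1}(1+q^{p-m-1-2i})=\prod_{m/2<j<p-m/2}(1-\xi^j)=e^{\sigma(L_m)}.
$$
This proves the last claim and nonnegativity. The upper bound follows from $\sigma(L_m)\le\min(m,p-m)\log p$.

(ii) For odd $m$ we have $[m]=\sum_{|j|<m/2}\xi^j$. Let $|X|_k$ be the image of $|X|$ under the Galois automorphism $\xi\mapsto\xi^k$. It is real and multiplicative in $X$. Put $\hat g(k)=\sum_jg(j)\xi^{-jk}$. Since $\hat g(0)=0$, Fourier inversion gives
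$$
\sigma(X)=\frac1p\sum_{k=1}^{p-1}\hat g(k)\,|X|_k .
$$
This implies the formula for $\sigma(L_n\otimes L_n)$, and it remains to show that $\hat g(k)\ge0$.

The function $g$ is the limit, as $t\to1^-$, of $-\log|1-t\xi^j|+\delta_{j,0}\log(1-t^p)$. At $1\le k\le p-1$, the Fourier transform of the latter equals
$$
\frac p2\sum_{i\ge0}\left(\frac{t^{ip+k}}{ip+k}+\frac{t^{ip+p-k}}{ip+p-k}-\frac{2t^{ip+p}}{ip+p}\right).
$$
Every term of this series is positive.
\end{proof}

We compare $\Phi$ with the function
$$
I(x)=\frac{p^2}{\pi^2}\Psi\Big(\frac{\pi x}p\Big),\qquad\text{where}\quad \Psi(\theta)=\sum_{k\ge1}\frac{\sin^2k\theta}{k^3}.
$$
Note that $\Psi(\theta)=\Psi(\pi-\theta)$, that $\Psi(0)=\Psi'(0)=0$, and that $\Psi''(\theta)=-2\log(2\sin\theta)$ on $(0,\pi)$. Also $\Psi(\frac\pi2)=\frac78\zeta(3)=2\pi\kappa=1.0517\ldots$

\begin{lemma}\label{analysis}
For $1\le n\le p-1$ we have $I(n)\le\Phi(n)\le(2\kappa p+1)[n]$. For odd $n<p$ we have $\sigma(L_n)\le\frac{1.03}{\pi}p+1$.
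\end{lemma}

\begin{proof}
Let $f(\theta)=2\pi\kappa\sin\theta-\Psi(\theta)$. On $(0,\frac\pi2]$, the function $f''=2\log(2\sin\theta)-2\pi\kappa\sin\theta$ increases from $-\infty$ to a positive value. So $f$ is first concave and then convex. Since $f(0)=f(\frac\pi2)=f'(\frac\pi2)=0$, we get $f\ge0$ on $[0,\frac\pi2]$, and by symmetry on $[0,\pi]$. Hence
$$
I(n)\le\frac{2\kappa p^2}{\pi}\,[n]\sin\frac\pi p\le2\kappa p\,[n].
$$

The function $\tilde g(x)=-\log(2\sin\frac{\pi x}p)$ is convex on $(0,p)$. It agrees with $g$ at the integers there, and $I''=2\tilde g$. The second difference of $\Phi$ at $n$ is $2g(n)$, while that of $I$ is
$$
2\int_{-1}^1(1-|t|)\,\tilde g(n+t)\,dt\ge2g(n).
$$
So the sequence $\Delta(n)=\Phi(n)-I(n)$ is concave. It is symmetric under $n\mapsto p-n$ and vanishes at $0$ and $p$. Therefore $0\le\Delta(n)\le\min(n,p-n)\Delta(1)$. From $\tilde g(t)\ge\log\frac p{2\pi t}$ we get $I(1)\ge\log\frac p{2\pi}+\frac32$, so $\Delta(1)\le\log2\pi-\frac32<\frac12$. Thus $\Delta(n)\le[n]$, proving the first claim.

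Similarly, $g(j)\le\int_{j-1/2}^{j+1/2}\tilde g$ for $0<j<p$, and $g(0)\le2\int_0^{1/2}\tilde g+1$. Hence
$$
\sigma(L_n)\le I'(\tfrac n2)+1\le\tfrac p\pi\Psi'(\tfrac\pi6)+1,
$$
and $\Psi'(\frac\pi6)=\sum_kk^{-2}\sin\frac{\pi k}3=1.0149\ldots$
\end{proof}

\subsection{An upper bound for the enveloping algebra}
By PBW and Lemma \ref{sigma}(i), $\sigma(\h)=\log|U(\h)|$. The term $2\ell\log p$ in the next two statements will absorb the contribution of the component group.

\begin{lemma}\label{onefactor}
Let $\h$ be a simple linearly reductive Lie algebra in $\Ver_p^+$, and let $\be\ne X\in\Irr\,\C(\h)$. Then
$$
\sigma(\h)+2\ell(X)\log p\le(2\kappa p+C_1)|X|.
$$
\end{lemma}

\begin{proof}
Among the $L_n\ne\be$ occurring in $X$, choose one with $\Phi(n)$ minimal. By Proposition \ref{free}(ii), $\sigma(\h)\le\sigma(X\otimes L_n)$. So it is enough to show that
$$
\sigma(L_k\otimes L_n)+2\log p\le(2\kappa p+C_1)[k]
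$$
for every summand $L_k$ of $X$.

For $k=1$ this follows from Lemma \ref{analysis}, because $1.03<2\pi\kappa$. For $k>1$, the Cauchy--Schwarz inequality for the form in Lemma \ref{sigma}(ii) gives
$$
\sigma(L_k\otimes L_n)\le\sqrt{\Phi(k)\Phi(n)}\le\Phi(k).
$$
If $[k]\ge\log p$, we conclude by Lemma \ref{analysis}. Otherwise $\Phi(k)\le2\log^3p$ by Lemma \ref{sigma}(i), and $2\log^3p+2\log p\le2\kappa p+C_1$.
\end{proof}

\begin{proposition}\label{envelope}
Let $\h=\h_1\oplus\dots\oplus\h_r$ be a linearly reductive Lie algebra in $\Ver_p^+$, with $\h_i$ simple. Let $V\in\Ver_p$ be a faithful $\h$-module on which $\s\subset\h$ acts canonically. Then
$$
\sigma(\h)+2\ell(V)\log p\le(2\kappa p+C_2)|V|,
$$
and also $r\le|V|$ and $\prod_i\ell(\h_i)\le e^{|V|}$.
\end{proposition}

\begin{proof}
Each $\h_i$ acts nontrivially on some simple summand of $V$. So we may assume that $V$ has the form \eqref{simples}, with $|L_a|=1$ and all $X_i\ne\be$. Put $y_i=|X_i|\ge\tau$, so that $|V|=\prod_iy_i$. Then $r\le\log_\tau|V|\le|V|$. By Corollary \ref{cor}(i), $|\h_i|\le y_i^2$, so $\prod_i\ell(\h_i)\le|V|^2\le e^{|V|}$.

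The first inequality is clear for $r=0$, and is Lemma \ref{onefactor} for $r=1$. Let $r\ge2$. If $y_i<3$, then $\sigma(\h_i)\le18\log p$ by Lemma \ref{sigma}(i). The remaining $y_i$ have sum at most $\frac23|V|$; if there is only one of them, this holds because $\tau>\frac32$. So by Lemma \ref{onefactor},
$$
\sigma(\h)+2\ell(V)\log p\le\big(\tfrac23(2\kappa p+C_1)+20\log p\big)|V|\le(2\kappa p+C_2)|V|.\qedhere
$$
\end{proof}

\subsection{Dimensions of simple objects}
The following strengthens \cite[Theorem 3.2]{CEO2}.

\begin{theorem}\label{dimensions}
Let $\C$ be a semisimple symmetric tensor category of moderate growth, generated by an object $V$. Then every simple object $W\in\C$ satisfies
$$
\log\delta(W)\le(\kappa p+C_3)\,\delta(V).
$$
\end{theorem}

\begin{proof}
By \cite{CEO1}, $\C=\Rep(G,\phi)$ for a linearly reductive group scheme $G\subset GL(V)$ in $\Ver_p$, and $\delta(X)=|X|$ for $X\in\C$. Write $G=\exp(\h)\rtimes G_0$ as in Proposition \ref{structure}. The map $\s\to\g$ induced by $\phi$ lands in $\h$ and induces the canonical action on it, so it is the embedding of Lemma \ref{inner} when $\h\ne0$. Thus Proposition \ref{envelope} applies to $V$.

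We treat $G_0$ along the lines of \cite[\S3.4]{CEO2}. It acts faithfully on $\bigoplus_m\Hom(L_m,V)$, a vector space of dimension $\ell=\ell(V)$. The group $D(\kk)$ is divisible and $G_0/D$ has order prime to $p$. Hence $G_0=D\Gamma$ for a finite subgroup $\Gamma\subset G_0(\kk)$ of order prime to $p$.

By Robinson's theorem \cite[Corollary 1.5, Remark 3.3]{R}, which uses the classification of finite simple groups, a subgroup of $GL(\ell)$ of order prime to $p$ has an abelian normal subgroup of index at most $\max(60,p)^{\ell-1}$. Let $N\subset\Gamma$ be such a subgroup. It permutes the weights of $D$ in $V$, of which there are at most $\ell$, and the $r$ simple ideals of $\h$. Let $N'\subset N$ consist of the elements that fix all these weights and act trivially on $\h$.

An abelian permutation group of degree $n$ has order at most the product of its orbit sizes, hence at most $3^{n/3}$. So Corollary \ref{cor}(ii) and Proposition \ref{envelope} give
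$$
[\Gamma:N']\le\max(60,p)^{\ell}\,3^{\ell/3}\,3^{r/3}\prod_i\ell(\h_i)\le p^\ell e^{C_4|V|}.
$$

The group scheme $DN'$ is diagonalizable and commutes with $\h$. So $W$ contains a simple $\h$-submodule $Y$ on which $DN'$ acts by a character. By the remark after \eqref{simples}, $|Y|\le e^{\sigma(\h)/2}$. The sum of the translates $\gamma Y$, for $\gamma\in\Gamma/N'$, is stable under $\h$, $D$ and $\Gamma$, so it equals $W$. Therefore
$$
\log|W|\le\tfrac12\sigma(\h)+\ell\log p+C_4|V|\le(\kappa p+\tfrac12C_2+C_4)|V|.\qedhere
$$
\end{proof}

\subsection{Proof of Theorem \ref{main}}
(i) The cases $p=2,3$ are proved in \cite[Theorem 1.1 and \S3.1]{CEO2}. Let $p\ge5$, and apply Theorem \ref{dimensions} to the category generated by $V$ in the semisimplification of $\C$. Since $\delta$ is additive and multiplicative, summing over the non-negligible summands of $V^{\otimes n}$ gives
$$
\delta(V)^n\le e^{(\kappa p+C_3)\delta(V)}d_n(V).
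$$

(ii) Let $n=\frac{p-1}2$. In the semisimplification, $V$ generates the fusion category $\Ver_p(SL(n))$, whose fusion rules are those of $\widehat{\mathfrak{sl}}_n$ at level $p-n$ \cite{GM}. So $\delta(V)=[n]=M_p$, and the number of simple objects is $\binom{p-1}{n-1}\le2^p$. By \cite[Theorem 3.3.20]{BK},
$$
\Sigma:=\sum_{X\text{ simple}}\delta(X)^2=np^{n-1}\prod_{j=1}^{n-1}\Big(2\sin\frac{\pi j}p\Big)^{-2(n-j)}=\frac np\,e^{\Phi(n)}.
$$

The matrix of multiplication by $V$, divided by $\delta(V)$, is nonnegative, irreducible and normal, with spectral radius $1$. So the Ces\`aro means of its powers converge to the orthogonal projection onto the Perron vector $(\delta(X))_X$. Hence the Ces\`aro means of $c_k(V)$ converge to
$$
\Sigma^{-1}\sum_X\delta(X)\le(2^p/\Sigma)^{1/2}.
$$
By Lemma \ref{analysis},
$$
\lambda(V)\ge\tfrac12I(n)-O(p)=\frac{p^2}{2\pi^2}\Psi\Big(\frac\pi2-\frac\pi{2p}\Big)-O(p)=\frac{\kappa p^2}\pi-O(p).
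$$
It remains to divide by $\delta(V)=\frac p\pi+O(\frac1p)$. \qed

\section{Finiteness of the list of simple factors}

Let $\h$ be a simple linearly reductive Lie algebra in $\Ver_p^+$. Put
$$
n_m=[\h:L_m],\qquad \ell=\sum_mn_m,
$$
$$
b_j=\dim H^j(\h),\qquad \rho_a=\dim\Hom_{\C(\h)}(\be,S^a\h).
$$
Since $n_3=1$, there is a unique $s>0$ with
\begin{equation}\label{defs}
\sum_mn_ms^m=\tfrac12 .
\end{equation}
We have $s^3\le\frac12$ and $\ell s^{p-2}\le\frac12$. Our aim is to bound $s$ from below. We will see that the character of $\h$ has exponential tails on the scale $s^{-2}$, while its second moment is only $1$. This leaves too few invariant polynomials to account for $H^\bullet(\h)$, unless $s^{-1}$ is bounded.

\subsection{The Weil algebra}

\begin{lemma}\label{weil}
We have

(i) $\sum_jb_js^j\le\frac53$ and $\sum_a\rho_as^{2a}\le5$;

(ii) $n_m\le\sum_{a\ge1}\rho_a\,b_{m+1-2a}$ for all $m$.
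\end{lemma}

\begin{proof}
The first inequality follows from Theorem \ref{EH} and $e^{1/2}<\frac53$.

As in the classical theory \cite{Ca}, consider the Weil algebra $\mathcal W=S\h^*\otimes\wedge\h^*$, where $S^a\otimes\wedge^j$ has degree $2a+j$. Its differential $d$ is the sum of the Chevalley--Eilenberg differential with coefficients in $S\h^*$ and the Koszul differential. The graded commutative algebra $\mathcal W$ is freely generated by $\wedge^1\h^*$ and $d(\wedge^1\h^*)$, so it is isomorphic to the Koszul complex of $\h^*$. By (b), $H^\bullet(\mathcal W)$ is ordinary, with Poincar\'e polynomial $\prod_m(1+t^{2p-m})^{n_m}$. This polynomial has no terms of degrees $1,\dots,p$, and its value at $s$ is at most $\frac53$.

Filter $\mathcal W$ by the symmetric degree $a$. We obtain a spectral sequence converging to $H^\bullet(\mathcal W)$, with
$$
E_1^{a,j}=H^j(\h,S^a\h^*),\qquad d_k:E_k^{a,j}\to E_k^{a+k,\,j+1-2k}.
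$$
By Theorem \ref{EH} and Proposition \ref{free}(i), $E_1^{a,j}$ is ordinary of dimension $\rho_ab_j$.

No differential leaves $E^{a,0}$, so
$$
\rho_a\le\dim H^{2a}(\mathcal W)+\sum_{k\ge1}\rho_{a-k}\,b_{2k-1}.
$$
Multiplying by $s^{2a}$ and summing, we find that the finite sum $R=\sum_a\rho_as^{2a}$ satisfies $R\le\frac53+\frac23R$. This proves (i).

No differential enters $E^{0,m}$, and $H^m(\mathcal W)=0$ for $0<m<p$. Hence $b_m\le\sum_{a\ge1}\rho_ab_{m+1-2a}$ in this range. Since $n_m\le b_m$, we get (ii).
\end{proof}

\subsection{Moments of the adjoint character}
The complexified Grothendieck ring of $\C(\h)$ is a commutative $C^*$-algebra, and $X\mapsto\dim\Hom(\be,X)$ is a state on it. So there is a probability measure on the finite set of its characters $\chi$ such that
$$
\E\,\chi(X)=\dim\Hom_{\C(\h)}(\be,X).
$$
We write $\|\cdot\|_k$ for the $L^k$-norm with respect to this measure. The random variable $x=\chi(\h)$ is real, as $\h$ is self-dual, and $\|x\|_2=1$, as $\h$ is simple.

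\begin{lemma}\label{moments}
Let $B=8p^22^p$. Then $\|x\|_k\le Bs^{-2}$ for $1\le k\le p$.
\end{lemma}

\begin{proof}
Consider the polynomials
$$
S_\chi(t)=\sum_a\chi(S^a\h)\,t^a,\qquad \Lambda_\chi(t)=\sum_j\chi(\wedge^j\h)\,(-t)^j.
$$
The Koszul complex of $\h$ is a complex in $\C(\h)$. Its homology is ordinary, so $\h$ acts trivially on it. Taking Euler characteristics in (b) gives
\begin{equation}\label{euler}
S_\chi(t)\Lambda_\chi(t)=(1-t^p)^\ell.
\end{equation}
The objects $\wedge^j\h$ are self-dual, so $\Lambda_\chi$ has real coefficients, and hence so does $S_\chi$. By \eqref{euler}, $S_\chi$ is a product of at most $p\ell$ factors of the form $1-\xi^jt$. It is therefore positive on $[0,1)$, and
$$
f_\chi(t):=\log S_\chi(t)=xt+\sum_{n\ge2}\alpha_nt^n,\qquad|\alpha_n|\le p\ell/n.
$$

Let $0\le t\le s^2$, so that $t<\frac23$ and $\ell t^p\le\frac12$. By Lemma \ref{weil}(i),
$$
\E\,e^{f_\chi(t)}=\sum_a\rho_at^a\le5.
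$$
By \eqref{euler} and Theorem \ref{EH},
$$
\E\,e^{-f_\chi(t)}=\prod_m\left(\frac{1-t^m}{1-t^p}\right)^{n_m}\le1.
$$
So $\E\,e^{|f_\chi(t)|}\le6$, whence $\|f_\chi(t)\|_k\le(6\,k!)^{1/k}\le6k$.

Let $P_\chi$ be the Taylor polynomial of $f_\chi$ of degree $p-1$. Then $|f_\chi(t)-P_\chi(t)|\le\ell t^p/(1-t)\le\frac32$, so $\|P_\chi(t)\|_k\le8k$. Since $P_\chi(0)=0$, Lagrange interpolation gives
$$
\frac{s^2}p\,x=\frac{s^2}p\,P_\chi'(0)=\sum_{j=1}^p\frac{(-1)^{j-1}}j\binom pjP_\chi\Big(\frac{js^2}p\Big).
$$
Taking norms yields $s^2\|x\|_k\le8kp\,2^p\le B$.
\end{proof}

\subsection{Proof of Theorem \ref{finite}}
We have $\rho_1=0$. Let $2\le a\le\frac{p-1}2$. Since $S^a\h$ is a direct summand of $\h^{\otimes a}$, the Cauchy--Schwarz inequality and Lemma \ref{moments} give
$$
\rho_a\le\E\,x^a\le\|x\|_2\,\|x\|_{2a-2}^{a-1}\le B^{a-1}s^{2-2a}.
$$
Substitute this, together with $b_j\le\frac53s^{-j}$, into Lemma \ref{weil}(ii). We get
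$$
n_ms^m\le\frac53\,s\sum_{a=2}^{(m+1)/2}B^{a-1}.
$$
Summing over odd $m\le p-2$ and using \eqref{defs}, we obtain
$$
s^{-1}\le p^2B^{(p-3)/2}\le B^{p/2}.
$$
Since $B\le2^{3p}$,
$$
|\h|\le p\ell\le p\,s^{2-p}\le B^{p^2/2}<3^{p^3}.
$$

So only finitely many objects $X\in\Ver_p^+$ underlie a simple linearly reductive Lie algebra. For each of them we apply the rigidity argument of Nijenhuis and Richardson \cite{NR}. The Lie brackets on $X$ form an ordinary affine scheme $\mathcal L$ of finite type, on which the smooth group $\mathrm{Aut}(X)=\prod_mGL(\Hom(L_m,X))$ acts. At a point $\h$, the tangent space of $\mathcal L$ is the space of $2$-cocycles $\wedge^2\h\to\h$. The image of the differential of the orbit map is the space of $2$-coboundaries.

If $\h$ is linearly reductive, these spaces coincide, because $H^2(\h,\h)=0$. Its orbit is then open in $\mathcal L$. A noetherian scheme has only finitely many disjoint nonempty open subsets in any one family, so there are finitely many such orbits.

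Finally, by Proposition \ref{structure} and Lemma \ref{inner}, the identity component of a linearly reductive group scheme of finite type is $D\times\exp(\h_1)\times\dots\times\exp(\h_r)$, with $D$ diagonalizable and the $\h_i$ simple. \qed

\begin{thebibliography}{CEO2}

\bibitem[BK]{BK} B. Bakalov, A. Kirillov Jr., Lectures on tensor categories and modular functors, University Lecture Series 21, AMS, 2001.

\bibitem[Ca]{Ca} H. Cartan, La transgression dans un groupe de Lie et dans un espace fibr\'e principal, Colloque de topologie (espaces fibr\'es), Bruxelles, 1950, 57--71.

\bibitem[CEO1]{CEO1} K. Coulembier, P. Etingof, V. Ostrik, On Frobenius exact symmetric tensor categories, with an appendix by A. Kleshchev, Ann. of Math. (2) 197 (2023), 1235--1279.

\bibitem[CEO2]{CEO2} K. Coulembier, P. Etingof, V. Ostrik, Asymptotic properties of tensor powers in symmetric tensor categories, Pure Appl. Math. Q. 20 (2024), arXiv:2301.09804.

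\bibitem[D]{D} P. Deligne, Cat\'egories tannakiennes, The Grothendieck Festschrift II, Progr. Math. 87, Birkh\"auser, 1990, 111--195.

\bibitem[E]{E} P. Etingof, Koszul duality and the PBW theorem in symmetric tensor categories in positive characteristic, Adv. Math. 327 (2018), 128--160.

\bibitem[EH]{EH} P. Etingof, S. Hu, Chevalley-Eilenberg cohomology of linearly reductive Lie algebras in the Verlinde category, arXiv:2608.01576.

\bibitem[EKO]{EKO} P. Etingof, A. Kannan, V. Ostrik, Lie theory in the Verlinde category and weak Jordan algebras, announced in \cite{CEO2}.

\bibitem[EOV]{EOV} P. Etingof, V. Ostrik, S. Venkatesh, Computations in symmetric fusion categories in characteristic $p$, Int. Math. Res. Not. 2017, no. 2, 468--489.

\bibitem[GM]{GM} G. Georgiev, O. Mathieu, Fusion rings for modular representations of Chevalley groups, Contemp. Math. 175 (1994), 89--100.

\bibitem[H]{H} G. Hochschild, Cohomology of restricted Lie algebras, Amer. J. Math. 76 (1954), 555--580.

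\bibitem[K]{K} J.-L. Koszul, Homologie et cohomologie des alg\`ebres de Lie, Bull. Soc. Math. France 78 (1950), 65--127.

\bibitem[Na]{Na} M. Nagata, Complete reducibility of rational representations of a matric group, J. Math. Kyoto Univ. 1 (1961), 87--99.

\bibitem[N]{N} J. Newton, Small Lie algebras in the Verlinde category, arXiv:2608.10585.

\bibitem[NR]{NR} A. Nijenhuis, R. W. Richardson, Deformations of Lie algebra structures, J. Math. Mech. 17 (1967), 89--105.

\bibitem[R]{R} G. R. Robinson, Bounding the order of complex linear groups and permutation groups with selected composition factors, arXiv:2303.06011.

\bibitem[V]{V} S. Venkatesh, Harish-Chandra pairs in the Verlinde category in positive characteristic, Int. Math. Res. Not. 2023, no. 18, 15475--15536.

\end{thebibliography}

\end{document}
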